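\documentclass[10pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fR{\mathbf{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}

\begin{document}

\title[Parabolic Littlewood-Paley inequality]
{An elementary proof of the parabolic Littlewood-Paley inequality
for time-dependent operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 26D10, 60H15, 47G30}
\keywords{Parabolic Littlewood-Paley inequality, maximum principle,
time-dependent operators, stochastic partial differential equations}

\begin{abstract}
We give a short proof of the parabolic Littlewood-Paley inequality of
I.~Kim, K.-H.~Kim and S.~Lim. The $L_p$-estimate is deduced from
Plancherel's theorem through a pointwise maximum principle for the square
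function. No sharp function, maximal function, covering lemma or
interpolation theorem is used. Of the three derivative bounds originally
imposed on the kernel, only one is needed.
\end{abstract}

\maketitle

\section{Introduction}

For the heat semigroup, the Littlewood-Paley inequality is the
$L_p(\fR^d)$-boundedness of the map
$f\mapsto(\int_0^\infty|\sqrt{-\Delta}\,e^{t\Delta}f|^2dt)^{1/2}$,
$1<p<\infty$. Krylov \cite{Kr94,Kr06} found its counterpart for functions
which also depend on time and take values in a Hilbert space $H$. Given a
kernel $K$, put
\begin{equation}\label{defG}
\cG f(t,x):=\Big(\int_{-\infty}^t
\big|K(t,s,\cdot)*f(s,\cdot)(x)\big|_H^2\,ds\Big)^{1/2}.
\end{equation}
His result is that
\begin{equation}\label{LP}
\|\cG f\|_{L_p(\fR^{d+1})}\le N\||f|_H\|_{L_p(\fR^{d+1})},
\qquad 2\le p<\infty,
\end{equation}
when $K(t,s,\cdot)$ is the kernel of $\sqrt{-\Delta}\,e^{(t-s)\Delta}$.
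Kim, Kim and Lim \cite[Theorems 2.4 and 2.5]{KKL} established \eqref{LP}
for a general class of kernels, including those generated by operators
$A(t)$ of any order $\gamma>0$ which are only measurable in $t$. The purpose
of this article is to prove their two theorems by elementary means.

The interest of \eqref{LP} comes from the equation
\[
du=A(t)u\,dt+\sum_k f^k\,dw^k_t,\qquad u(0)=0,
\]
driven by independent Wiener processes. The Burkholder-Davis-Gundy
inequality reduces the $L_p$-estimate of $(-\Delta)^{\gamma/4}u$ to
\eqref{LP} with $H=\ell_2$, and the $L_p$-theory of such equations is built
on that estimate (see \cite{Kr99,KKL}).

We recall the earlier approaches. Non-local operators of order less than two
were treated in \cite{CL,IK,IPK,MP}. The proof in \cite{KKL} bounds the sharp
function of $\cG f$ by an iterated maximal function and then invokes the
Fefferman-Stein and Hardy-Littlewood theorems. The recent extension
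\cite{JK} follows the same plan. The shortest route we know, and the work
closest to ours, is that of Kim and Kim \cite[Section 3]{KK}. Under a
H\"ormander condition they combine a simpler sharp function estimate with the
same two theorems and a Marcinkiewicz-type argument. Their result also
covers kernels not of convolution type, which we do not consider.
Calder\'on-Zygmund theory and sparse domination for stochastic singular
integrals are developed in \cite{LV}, and an approach to time-independent
operators by $H^\infty$-calculus is given in \cite{NVW}.

Our proof rests on the following observation. For any bounded $g$ and any
Borel set $E\subset\fR^{d+1}$,
\begin{equation}\label{mpintro}
\cG g\le \sup_{E^c}\cG g+N\sup|g|_H+\cG(I_Eg)
\quad\text{everywhere}.
\end{equation}
To see this, one compares a given point with an almost nearest point of
$E^c$. The function $I_Eg$ is the same for all points, so $E$ need not be
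decomposed into cylinders, and the $L_2$-estimate can be applied on the whole
space. When $E$ is a suitable level set, this gives for
$U=\max\{\cG f,|f|_H\}$ and a fixed constant $L$
\[
\int (U-L\lambda)_+^2\,dtdx\le N\int_{\{U>\lambda\}}|f|_H^2\,dtdx,
\qquad\lambda>0,
\]
and \eqref{LP} follows by integration in $\lambda$. This argument, which
occupies Section \ref{secmain}, replaces both the sharp function estimate and
the Fefferman-Stein and Hardy-Littlewood theorems. Sections \ref{secprelim}
and \ref{secsymbol} supply the $L_2$-estimate and two $L_1$-bounds for the
kernel.

Several ingredients are classical. The $L_2$-estimate and the separation of
the recent from the remote past appear in \cite{KKL} and its predecessors.
Comparison with a nearest point is the usual proof of the weak maximum
principle in potential theory; see \cite{GV} for consequences of that
principle for positive kernels. The passage from level sets to $L_p$ is in
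the spirit of the good-$\lambda$ method of Burkholder and Gundy \cite{BG},
which Coifman and Fefferman \cite{CF} applied to singular integrals by means
of Whitney cubes. Our last step imitates the proof of Doob's
$L_p$-inequality. The contribution of this article is the global form
\eqref{mpintro} and its use for \eqref{LP}, together with the removal of two
hypotheses of \cite{KKL}.

We close with some notation. We write $a\wedge b$ and $a\vee b$ for the
minimum and maximum, $a_+=a\vee0$, and $I_E$ for the indicator of $E$. The
gradient $\nabla$, the convolution and the Fourier transform
$\cF v(\xi)=\int e^{-ix\cdot\xi}v(x)dx$ act on the space variable. The
$L_p$-norm of a scalar or $H$-valued function over its whole domain is
$\|\cdot\|_p$. A continuous function on $\fR^{d+1}$ has separable range, so
we may and do take $H$ separable. The constant $N$ may change from line to
line.

\section{Main results}

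Let $K(t,s,x)$ be a measurable function on $\fR^{d+2}$. The first condition
is Assumption 2.1 of \cite{KKL}.

\begin{assumption}\label{as1}
The Fourier transform of $K$ in $x$ is a function, and for some constant
$C_0$ and all $(s,\xi)$,
\begin{equation}\label{fourier}
\int_s^\infty|\cF\{K(t,s,\cdot)\}(\xi)|^2\,dt\le C_0 .
\end{equation}
\end{assumption}

Fix $\delta>0$ and set
\begin{equation}\label{c3}
c_3:=(d+1)\delta+\tfrac32 .
\end{equation}

\begin{assumption}\label{as2}
There are a function $F(t,s,x)$ and constants $\sigma,\kappa,C>0$ and
$\mu>d+2$ with the following properties.

(i) For almost all $t$ and all $s<t$, the functions $K(t,s,\cdot)$ and
$\nabla K(t,s,\cdot)$ are locally integrable, and for $x\neq0$
\begin{equation}\label{mixed}
|\partial_t\nabla K(t,s,x)|\le
C\Big((t-s)^{-\sigma}\big|F(t,s,(t-s)^{-\kappa}x)\big|
\wedge(t-s)^{-c_3}\Big).
\end{equation}

(ii) We have $(\delta-\kappa)(\mu+d)=2(c_3-\sigma)$ and
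\begin{equation}\label{moment}
C_1:=\sup_{s<t}\int_{|x|\ge(t-s)^{\delta-\kappa}}
|x|^\mu|F(t,s,x)|^2\,dx<\infty .
\end{equation}
\end{assumption}

\begin{remark}\label{rem}
(i) In \cite{KKL} one starts from $c_2>1/2$ and defines
$c_3=\frac{2(d+1)(c_2+1)+3}{2(d+2)}$. Then
$\delta:=c_2-c_3+1=\frac{2c_2-1}{2(d+2)}$ is positive and \eqref{c3} holds.
With $(F,\sigma,\kappa,\mu)=(F_3,\sigma_3,\kappa_3,\mu_3)$, our
Assumption \ref{as2} is the part of \cite[Assumption 2.2]{KKL} with index
$i=3$. The bounds on $\nabla K$ and $\nabla^2K$ required there ($i=1,2$) are
not assumed here. Thus Theorem \ref{main} below contains
\cite[Theorem 2.4]{KKL}.

(ii) Derivatives are understood in the generalized sense. What we use is
that, for each $s$ and for $t,t'>s$ outside a null set,
\[
\nabla K(t',s,\cdot)-\nabla K(t,s,\cdot)
=\int_t^{t'}\partial_r\nabla K(r,s,\cdot)\,dr .
\]
The same reading is needed in \cite[Lemma 4.1]{KKL}, where oscillations are
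estimated by derivatives.
\end{remark}

We prove the following two theorems in Sections \ref{secmain} and
\ref{secsymbol}.

\begin{thm}\label{main}
Under Assumptions \ref{as1} and \ref{as2}, for every $p\in[2,\infty)$ and
$f\in C_0^\infty(\fR^{d+1},H)$,
\[
\Big\|\Big(\int_{-\infty}^t|K(t,s,\cdot)*f(s,\cdot)(x)|_H^2\,ds\Big)^{1/2}
\Big\|_{L_p(\fR^{d+1})}\le N\||f|_H\|_{L_p(\fR^{d+1})},
\]
where $N=N(d,p,\delta,\mu,C,C_0,C_1)$.
\end{thm}

To an operator $A(t)$ with measurable symbol $\psi(t,\xi)$ we associate the
kernel
\[
p_\psi(t,s,x):=I_{0\le s<t}\,
\cF^{-1}\Big(\exp\int_s^t\psi(r,\cdot)\,dr\Big)(x).
\]

\begin{thm}\label{symbol}
Let $\gamma,\nu>0$ and $d_0:=\lfloor d/2\rfloor+1$. Suppose that for almost
all $t>0$, all $\xi\ne0$ and all $|\alpha|\le d_0$,
\begin{equation}\label{psi}
\Re\,\psi(t,\xi)\le-\nu|\xi|^\gamma,\qquad
|D_\xi^\alpha\psi(t,\xi)|\le\nu^{-1}|\xi|^{\gamma-|\alpha|}.
\end{equation}
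Then the inequality of Theorem \ref{main} holds for
$K=(-\Delta)^{\gamma/4}p_\psi$, with $N=N(d,p,\gamma,\nu)$.
\end{thm}

This is \cite[Theorem 2.5]{KKL} with one derivative fewer, an improvement
already obtained in \cite{KK}. It applies in particular to the three
families in \cite[Corollaries 2.6--2.8]{KKL}, among them the elliptic
operators of order $2m$ whose coefficients are bounded measurable functions
of $t$.

\section{Some preliminary estimates}\label{secprelim}

Let $\cG$ be given by \eqref{defG}. We begin with the case $p=2$.

\begin{lemma}\label{L2}
If Assumption \ref{as1} holds and $K(t,s,\cdot)\in L_1(\fR^d)$ for $s<t$,
then $\|\cG f\|_2\le\sqrt{C_0}\,\|f\|_2$ for all $f\in L_2(\fR^{d+1},H)$.
\end{lemma}

\begin{proof}
By the theorems of Plancherel and Fubini, $\|\cG f\|_2^2$ equals
\[
\frac1{(2\pi)^d}\int_{\fR^{d+1}}
\Big(\int_s^\infty|\cF K(t,s,\xi)|^2dt\Big)|\cF f(s,\xi)|_H^2\,dsd\xi
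\le C_0\|f\|_2^2 .\qedhere
\]
\end{proof}

Assumption \ref{as2} enters only through the next lemma.

\begin{lemma}\label{kernel}
Let Assumptions \ref{as1} and \ref{as2} hold, and fix $\varepsilon>0$ with
$2\varepsilon<\mu-d-2$ and $2\varepsilon\delta<1$. After $K$ is changed for a
null set of $(t,s)$, we have, for all $s<t\le t'$ and $h\in\fR^d$, with
$\tau:=t-s$,
\begin{gather}
\int_{\fR^d}(\tau^\delta+|x|)^\varepsilon|K(t,s,x)|\,dx
\le N\tau^{\varepsilon\delta-1/2},\label{size}\\
\int_{\fR^d}|K(t',s,x+h)-K(t,s,x)|\,dx
\le N\tau^{-1/2}\Big(\frac{|h|}{\tau^\delta}+\frac{t'-t}{\tau}\Big).
\label{smooth}
\end{gather}
\end{lemma}

\begin{proof}
We integrate \eqref{mixed} in $t$ and along rays in $x$. Fix $s$, write
$K_\tau=K(s+\tau,s,\cdot)$, and let $a\in\{-1,0,\varepsilon\}$. By
Assumption \ref{as2} and a change of variables, for almost all $\tau$,
\[
\int_{|x|\ge\tau^\delta}|x|^\mu|\partial_\tau\nabla K_\tau|^2dx
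\le N\tau^{\kappa(\mu+d)-2\sigma}=N\tau^{\delta(\mu+d)-2c_3}.
\]
On $\{|x|\ge\tau^\delta\}$ use this and the Cauchy-Schwarz inequality, noting
that $2a+2-\mu<-d$. On $\{|x|<\tau^\delta\}$ use the bound $C\tau^{-c_3}$.
The result is
\[
\int_{\fR^d}|x|^{a+1}|\partial_\tau\nabla K_\tau|\,dx
\le N\tau^{\delta(a+1+d)-c_3}=N\tau^{a\delta-3/2}.
\]
Hence for $\tau<\tau'$ outside a null set, $v:=K_\tau-K_{\tau'}$ satisfies
\begin{equation}\label{gradv}
\int_{\fR^d}|x|^{a+1}|\nabla v|\,dx
\le N\int_\tau^{\tau'}r^{a\delta-3/2}dr\le N\tau^{a\delta-1/2}.
\end{equation}

The constants of integration are fixed by Assumption \ref{as1}. Put
$\|w\|_*^2:=\int(1+|\xi|^2)^{-d}|\cF w|^2d\xi$. By \eqref{fourier},
\begin{equation}\label{star}
\int_0^\infty\|K_\tau\|_*^2\,d\tau<\infty,
\end{equation}
so after enlarging the null set we have $\|v\|_*<\infty$. The mollifications
of $v$ then have integrable Fourier transforms, and so they vanish at
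infinity. They converge to $v$ uniformly, because $v$ is Lipschitz by
\eqref{mixed}. Thus $v$ vanishes at infinity, and
$|v(\rho\omega)|\le\int_\rho^\infty|\nabla v(r\omega)|dr$ for almost all unit
vectors $\omega$. Integration in polar coordinates gives Hardy's inequality
\[
\int_{\fR^d}|x|^a|v|\,dx\le\frac1{a+d}\int_{\fR^d}|x|^{a+1}|\nabla v|\,dx,
\qquad a=0,\varepsilon.
\]
Also $\|v(\cdot+h)-v\|_1\le|h|\,\|\nabla v\|_1$. Therefore \eqref{gradv}
yields
\begin{gather}
\|K_\tau-K_{\tau'}\|_1\le
N\big(\tau^{-1/2}\wedge(\tau'-\tau)\tau^{-3/2}\big),\label{time}\\
\int_{\fR^d}(\tau^\delta+|x|)^\varepsilon|v|\,dx
\le N\tau^{\varepsilon\delta-1/2},\qquad
\|v(\cdot+h)-v\|_1\le N|h|\tau^{-\delta-1/2}.\label{space}
\end{gather}

Let $\tau'\to\infty$. By \eqref{time}, $v$ converges in $L_1$. The limit is
$K_\tau$, since by \eqref{star} $\|K_{\tau'}\|_*\to0$ along a sequence. By
Fatou's lemma \eqref{space} holds with $K_\tau$ in place of $v$. Together with
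\eqref{time}, this proves \eqref{size} and \eqref{smooth} off the null set.
Finally, by \eqref{time} we can redefine $K_\tau$ on that set by continuity
in $L_1$, that is, as $\lim_n n\int_\tau^{\tau+1/n}K_r\,dr$. This preserves
measurability and both estimates.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

The change of $K$ in Lemma \ref{kernel} affects $\cG f$ only on a null set.
In this section we use nothing about $K$ except \eqref{fourier},
\eqref{size} and \eqref{smooth}. For bounded Borel $g$, the function $\cG g$
is defined everywhere, with values in $[0,\infty]$. It is lower
semicontinuous by \eqref{smooth} and Fatou's lemma, and
$\cG(g_1\pm g_2)\le\cG g_1+\cG g_2$ by Minkowski's inequality.

\begin{lemma}[Maximum principle]\label{mp}
There is a constant $N_1$ such that for every bounded Borel
$g:\fR^{d+1}\to H$ and every Borel set $E\subset\fR^{d+1}$,
\[
\cG g\le\sup_{E^c}\cG g+N_1\sup|g|_H+\cG(I_Eg)\quad\text{on }\fR^{d+1},
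\]
where the supremum over the empty set is zero.
\end{lemma}

\begin{proof}
We may assume that $\sup|g|_H=1$ and $E^c\neq\emptyset$. Fix $(t,x)$, and let
\[
R:=\inf\big\{|t-t'|\vee|x-x'|^{1/\delta}:(t',x')\in E^c\big\}
\]
be its parabolic distance to $E^c$. Write $\cG_J$ for \eqref{defG} with the
integral restricted to $s\in J$. At the point $(t,x)$,
\begin{equation}\label{split}
\cG g\le\cG_{(-\infty,t-2R)}\,g+\cG_{(t-2R,t)}(I_{E^c}g)+\cG(I_Eg).
\end{equation}

To estimate the first term, let $r>R$ and pick $(t',x')\in E^c$ with
$|t-t'|<r$ and $|x-x'|<r^\delta$. If $s<t-2r$, then
$(t\wedge t')-s\ge(t-s)/2$. So by Minkowski's inequality and \eqref{smooth},
\[
\cG_{(-\infty,t-2r)}\,g(t,x)\le\cG g(t',x')
+N\Big(\int_{2r}^\infty\Big(\frac{r^\delta}{\tau^\delta}
+\frac r\tau\Big)^2\frac{d\tau}\tau\Big)^{1/2}
\le\sup_{E^c}\cG g+N .
\]
By monotone convergence the resulting bound also holds for $r=R$.

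The second term is zero if $R=0$, so let $R>0$. If $s<t$ and
$(s,x-z)\in E^c$, then $(t-s)^\delta+|z|\ge R^\delta$ by the definition of
$R$. Hence \eqref{size} gives
\[
\big|K(t,s,\cdot)*(I_{E^c}g)(s,\cdot)(x)\big|_H
\le NR^{-\varepsilon\delta}(t-s)^{\varepsilon\delta-1/2}.
\]
The norm of the right-hand side in $L_2((t-2R,t),ds)$ is a finite constant
independent of $R$. Inserting the two bounds in \eqref{split} completes the
proof.
\end{proof}

We now prove the theorem. By Lemma \ref{L2} we may assume $p>2$, and
\[
U:=\cG f\vee|f|_H\in L_2(\fR^{d+1}).
\]
For $\lambda>0$ put
\[
g:=fI_{\{U\le\lambda\}},\qquad b:=fI_{\{U>\lambda\}},\qquad
E:=\{\cG g>2\lambda\}.
\]
Then $|g|_H\le\lambda$. At a point of $E$ where $g\ne0$ we have
$\cG f\le\lambda$, and so $\cG b\ge\cG g-\cG f>\lambda\ge|g|_H$. Thus
\begin{equation}\label{gE}
|I_Eg|_H\le\cG b\quad\text{everywhere}.
\end{equation}
With $L:=N_1+2$, Lemma \ref{mp} gives
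\[
\cG f\le\cG g+\cG b\le L\lambda+\cG(I_Eg)+\cG b .
\]
Since also $|f|_H\le\lambda+|b|_H$, it follows that
\[
(U-L\lambda)_+\le|b|_H+\cG b+\cG(I_Eg).
\]
By Lemma \ref{L2} and \eqref{gE}, the $L_2$-norm of the right-hand side is at
most $(1+\sqrt{C_0}+C_0)\|b\|_2$. In other words,
\begin{equation}\label{level}
\int_{\fR^{d+1}}(U-L\lambda)_+^2\,dtdx
\le N\int_{\{U>\lambda\}}|f|_H^2\,dtdx .
\end{equation}

Let $n>0$ and $u:=U\wedge n$, so that $u\in L_2\cap L_\infty\subset L_p$.
Multiply \eqref{level} by $(p-2)\lambda^{p-3}$ and integrate over
$0<\lambda<n$. On the left keep only the values $\lambda<u/(2L)$, for which
$U-L\lambda\ge u/2$. Fubini's theorem and H\"older's inequality give
\[
\frac{\|u\|_p^p}{4(2L)^{p-2}}
\le N\int_{\fR^{d+1}}u^{p-2}|f|_H^2\,dtdx
\le N\|u\|_p^{p-2}\|f\|_p^2 .
\]
Hence $\|U\wedge n\|_p\le N\|f\|_p$ with $N$ independent of $n$ and $f$.
Letting $n\to\infty$, we obtain $\|\cG f\|_p\le N\|f\|_p$. \qed

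\section{Proof of Theorem \ref{symbol}}\label{secsymbol}

In this section
\[
K(t,s,x)=I_{0\le s<t}\,\cF^{-1}\Big(|\xi|^{\gamma/2}
\exp\int_s^t\psi(r,\xi)\,dr\Big)(x).
\]
Since $|\cF K(t,s,\xi)|^2\le|\xi|^\gamma e^{-2\nu(t-s)|\xi|^\gamma}$,
condition \eqref{fourier} holds with $C_0=1/(2\nu)$. By
Section \ref{secmain}, it remains to check \eqref{size} and \eqref{smooth}.
We do so with
\[
\delta=1/\gamma,\qquad\varepsilon=(1\wedge\gamma)/4,
\]
using the standard dyadic argument from the theory of multipliers
(cf.\ \cite{Ho}).

\begin{lemma}\label{dyadic}
Suppose that
$|D^\alpha m(\xi)|\le B|\xi|^{\gamma/2-|\alpha|}e^{-\nu|\xi|^\gamma/2}$ for
$\xi\ne0$ and $|\alpha|\le d_0$. Then
\[
\int_{\fR^d}(1+|x|)^\varepsilon|\cF^{-1}m(x)|\,dx\le N(d,\gamma,\nu)B .
\]
\end{lemma}

\begin{proof}
Take a smooth $\chi\geq0$ supported in $\{1/2\le|\xi|\le2\}$ with
$\sum_{j\in\mathbf Z}\chi(2^{-j}\xi)=1$ for $\xi\ne0$. Put
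$m_j(\xi)=\chi(\xi)m(2^j\xi)$ and $k_j=\cF^{-1}m_j$. As
$2(d_0-\varepsilon)>d$, the Cauchy-Schwarz inequality and Plancherel's theorem
give
\[
\int_{\fR^d}(1+|x|)^\varepsilon|k_j|\,dx
\le N\sum_{|\alpha|\le d_0}\|D^\alpha m_j\|_2
\le NB\,2^{j\gamma/2}e^{-c2^{j\gamma}},\qquad c=2^{-\gamma-1}\nu .
\]
Since $\cF^{-1}m(x)=\sum_j2^{jd}k_j(2^jx)$, the integral in the statement is
at most
$NB\sum_j(1\vee2^{-j\varepsilon})2^{j\gamma/2}e^{-c2^{j\gamma}}$. This series
converges because $\varepsilon<\gamma/2$.
\end{proof}

We return to the theorem. For $s<0$ the kernel vanishes, so let $0\le s<t$
and $\tau=t-s$. The rescaled symbol
$\tilde\psi(r,\xi):=\tau\psi(r,\tau^{-\delta}\xi)$ satisfies \eqref{psi}, and
so does its average $M(\xi):=\tau^{-1}\int_s^t\tilde\psi(r,\xi)dr$. By the
chain rule,
\[
|D^\alpha e^{M(\xi)}|\le
N|\xi|^{-|\alpha|}(1+|\xi|^\gamma)^{|\alpha|}e^{-\nu|\xi|^\gamma},
\qquad|\alpha|\le d_0 .
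\]
Hence Lemma \ref{dyadic} applies, with $B=B(d,\gamma,\nu)$, to
$m:=|\xi|^{\gamma/2}e^{M}$, to $i\xi^km$ for $1\le k\le d$, and, for almost
all $t$, to $\tilde\psi(t,\cdot)m$. The inverse Fourier transforms of these
functions at $x$ are the values of
\[
\tau^{d\delta+1/2}K,\qquad\tau^{(d+1)\delta+1/2}\,\partial_{x^k}K,\qquad
\tau^{d\delta+3/2}\,\partial_tK
\]
at $(t,s,\tau^\delta x)$. The first gives \eqref{size}, and the other two give
\[
\|\nabla K(t,s,\cdot)\|_1\le N\tau^{-\delta-1/2},\qquad
\|\partial_tK(t,s,\cdot)\|_1\le N\tau^{-3/2}.
\]
By its Fourier representation, $K$ is smooth in $x$ and locally absolutely
continuous in $t\in(s,\infty)$. So these two bounds imply \eqref{smooth},
which finishes the proof. \qed

\end{document}
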